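\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Optimal Complexity of Robust Monotonic Optimization in Multicell MISO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Globally optimal resource allocation in a multicell downlink is computed by solving many convex subproblems. This paper determines how many are needed. We consider $K$ users, quadratic power constraints, ellipsoidal channel uncertainty, and any monotonic system performance function. Branch-reduce-and-bound and polyblock algorithms need $\Omega(\eps^{-(K-1)})$ feasibility tests in the worst case to reach accuracy $\eps$. We show that $O(\eps^{-(K-1)/2})$ semi-definite programs suffice. They can be solved in parallel, and their solutions describe the whole non-convex performance region. No deterministic method that accesses the power constraints through convex subproblems achieves a smaller order. For the sum rate we also determine the running time. The problem is NP-hard already for two users, it is solvable in time $\eps^{-(K-1)/2}$ times a polynomial for fixed $K$, and this exponent is optimal under the strong exponential time hypothesis.
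\end{abstract}

\begin{IEEEkeywords}
Computational complexity, monotonic optimization, multicell beamforming, performance region, worst-case robustness.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{nterference} makes the performance region of a multiantenna downlink non-convex. Whether a given list of user targets can be met is a convex question, even under channel uncertainty, but selecting the best targets is NP-hard when the number of users $K$ is part of the input \cite{Luo,Liu}. Global optimization is therefore used mainly to benchmark faster strategies, and its cost decides which systems can be benchmarked.

Bj\"ornson, Zheng, Bengtsson, and Ottersten \cite{BZBO} gave a general framework for this purpose, based on monotonic optimization \cite{Tuy}. Their branch-reduce-and-bound (BRB) algorithm explores the region by feasibility tests, each of which is a semi-definite program (SDP). Their main result \cite[Theorem 2]{BZBO} states that, for a Lipschitz continuous and increasing objective, the optimum is enclosed in an interval of length $\eps$ after finitely many iterations. No bound on that number is given.

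Related algorithms for the sum rate appear in \cite{Joshi,LZC}, and mixed monotonic programming \cite{MMP} provides tighter bounds in practice. A recent polyblock variant has an explicit iteration bound \cite{Rashwan}. To our knowledge, the best guarantee for a general monotonic objective is still that of grid search, which takes on the order of $\eps^{-(K-1)}$ tests up to logarithms, as in the theory of approximate Pareto sets \cite{PY}. Approximation schemes for low-rank objectives \cite{MS} rely on similar grids. This order cannot be improved by using only yes/no tests and monotonicity; see Remark~\ref{rem:tests}.

For \emph{convex} bodies, the exponent can be halved, because $O(\eps^{-(K-1)/2})$ vertices or facets give an $\eps$-approximation \cite{Dudley,BI}. In this paper, we prove that the same rate holds for the non-convex robust performance region. We solve a family of equilibrium problems and take convex combinations of the resulting \emph{beamformers}. No time-sharing is involved. It is known that the Pareto points of linear fractional programs solve monotone variational inequalities \cite{YP}, and our subproblem is a variant of that characterization. The new ingredient is a rounding inequality, which shows that an error of $\sqrt{\eps}$ in the weights of the subproblem costs only $\eps$ in performance.

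The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:model} recalls the model of \cite{BZBO} and writes the performance of each user as a ratio over a convex set.
\item Section~\ref{sec:eq} introduces the equilibrium subproblem, expresses it as one SDP, and gives the rounding inequality.
\item Section~\ref{sec:alg} contains the main result, Theorem~\ref{thm:main}. For every monotonic objective, $O(\eps^{-(K-1)/2})$ SDPs suffice, with an explicit constant.
\item Section~\ref{sec:lower} proves a matching lower bound for methods based on arbitrary convex subproblems.
\item Section~\ref{sec:time} shows that $(K-1)/2$ is also the optimal exponent for the running time of sum rate maximization, under the strong exponential time hypothesis.
\end{itemize}

\subsection{Notation}
Vectors and matrices are set in boldface. Vector inequalities, minima, and the product $\circ$ act element-wise. The Euclidean norm is $\|\cdot\|$, the all-ones vector is $\vect{1}$, and $\vect{e}_k$ is the $k$th unit vector. Rates are in nats. Throughout, $K\geq2$ and $0<\eps\leq 1/4$. Operation counts refer to real arithmetic, except in Section~\ref{sec:time}, which uses the bit model.

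\section{System Model \& Performance Measures}\label{sec:model}

We use the model of \cite{BZBO}, with $N$ transmit antennas in total and $K$ single-antenna users. The beamformers $\vect{v}=(\vect{v}_1,\ldots,\vect{v}_K)$, $\vect{v}_k\in\mathbb{C}^N$, belong to
\begin{equation}
\cV=\Big\{\vect{v}:\ \sum_k \vect{v}_k^H\vect{Q}_l\vect{v}_k\leq q_l,\ l=1,\ldots,L\Big\},
\end{equation}
where $\vect{Q}_l\succeq\vect{0}$, $\sum_l\vect{Q}_l\succ\vect{0}$, and $q_l>0$. The diagonal $0/1$ matrix $\vect{D}_k$ selects the antennas that serve user $k$, and $\vect{V}=[\vect{D}_1\vect{v}_1\,\ldots\,\vect{D}_K\vect{v}_K]$. We absorb the noise levels and the coordination matrices of \cite{BZBO} into the channels. The noise then has unit variance, and the channel of user $k$ lies in
\begin{equation}
\mathcal{U}_k=\{\widehat{\vect{h}}_k+\vect{B}_k\bs{\epsilon}:\ \|\bs{\epsilon}\|\leq1\}.
\end{equation}

Let $S\geq1$ be a bound on the signal-to-noise ratios, meaning that $|\widehat{\vect{h}}_k^H\vect{D}_k\vect{v}_k|^2\leq S$ for all $k$ and all $\vect{v}\in\cV$. For example, with $\vect{Q}=\frac1L\sum_l\vect{Q}_l/q_l$, any $S\geq\max(1,\max_k\widehat{\vect{h}}_k^H\vect{D}_k\vect{Q}^{-1}\vect{D}_k\widehat{\vect{h}}_k)$ will do.

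\subsection{User and System Performance}

With equalizing coefficient $r_k\geq0$, the worst-case mean squared error (MSE) of user $k$ is
\begin{equation}\label{eq:mse}
\mathrm{MSE}_k=\max_{\vect{h}\in\mathcal{U}_k}\|r_k\vect{h}^H\vect{V}-\vect{e}_k^T\|^2+r_k^2 .
\end{equation}
The choice $r_k=0$ gives $\mathrm{MSE}_k=1$.

\begin{definition}
A vector $\vect{m}\in(0,1]^K$ is \emph{achievable} if some $\vect{v}\in\cV$ and $r_1,\ldots,r_K\geq0$ give $\mathrm{MSE}_k\leq m_k$ for all $k$.
\end{definition}

In \cite{BZBO}, system performance is an increasing function $f$ of decreasing user utilities $g_k$. We write $F(\vect{m})=f(g_1(m_1),\ldots,g_K(m_K))$ and assume only that $F$ is non-increasing. The problem is to find
\begin{equation}
f_{\mathrm{opt}}=\sup\{F(\vect{m}):\ \vect{m}\text{ is achievable}\}.
\end{equation}
We call $\ln(1/m_k)$ the rate of user $k$, and $\gamma_k=1/m_k-1$ its signal-to-interference-and-noise ratio (SINR). Under perfect channel knowledge and optimal equalization, these are the usual quantities.

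\subsection{A Convex Lifting}

The function
\begin{equation}\label{eq:phi}
\varphi_k(\vect{v},t)=\max_{\vect{h}\in\mathcal{U}_k}\big\|[\vect{h}^H\vect{V}-t\vect{e}_k^T,\ 1]\big\|
\end{equation}
is jointly convex, and $\mathrm{MSE}_k=\varphi_k(\vect{v},t)^2/t^2$ for $r_k=1/t$. For a non-empty set $\cA$ of active users, let $\cX_\cA$ consist of all $x=(\vect{v},\vect{p},\vect{d})$ with $\vect{v}\in\cV$, $\vect{p},\vect{d}\in\mathbb{R}_+^\cA$, and
\begin{equation}\label{eq:lift}
p_k\geq\eps d_k,\quad \varphi_k(\vect{v},p_k+d_k)\leq\sqrt{d_k(p_k+d_k)}
\end{equation}
for all $k\in\cA$. The ratio $p_k/d_k$ is a guaranteed SINR.

\begin{lemma}\label{lem:lift}
(i) The set $\cX_\cA$ is convex and compact. Its points satisfy $p_k\leq2\sqrt S$ and $1/(3\sqrt S)\leq d_k\leq2\sqrt S/\eps$.

(ii) Each $x\in\cX_\cA$ gives a strategy with $\mathrm{MSE}_k\leq d_k/(p_k+d_k)$ for $k\in\cA$ and $\mathrm{MSE}_k=1$ otherwise.

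(iii) If $\vect{m}$ is achievable, then $m_k\geq1/(1+S)$ for all $k$. If also $\cA=\{k:m_k<1-\eps\}$ is non-empty, then $\cX_\cA$ contains a point with $p_k/d_k=1/m_k-1>\eps$ for all $k\in\cA$.
\end{lemma}
\begin{IEEEproof}
The set is closed, and it is convex because the geometric mean is concave. Put $t=p_k+d_k$. Taking $\vect{h}=\widehat{\vect{h}}_k$ in \eqref{eq:phi} gives $d_kt\geq t^2-2t\sqrt S+1$, so $p_k\leq2\sqrt S$. Since $\varphi_k\geq1$, we have $d_k(p_k+d_k)\geq1$ and hence $d_k\geq1/(2\sqrt S+1)$. This proves (i). For (ii), take $r_k=1/t$ on $\cA$ and $r_k=0$ elsewhere. For (iii), put $a=|\widehat{\vect{h}}_k^H\vect{D}_k\vect{v}_k|$. Then $\mathrm{MSE}_k\geq(1-r_ka)^2+r_k^2\geq1/(1+a^2)$. Users in $\cA$ have $r_k>0$, and we take $d_k=m_k/r_k$ and $p_k=(1-m_k)/r_k$.
\end{IEEEproof}

\section{Robust Equilibrium Subproblems}\label{sec:eq}

For weights $\vect{w}\in\mathbb{R}_+^\cA$ and $x=(\vect{v},\vect{p},\vect{d})\in\cX_\cA$, define
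\begin{equation}\label{eq:psi}
\Psi_{\vect{w}}(x;\vect{p}',\vect{d}')=\sum_{k\in\cA}w_k\Big(p_k'\frac{d_k^2}{p_k}-d_k'd_k\Big).
\end{equation}
The $k$th term is $w_kd_kd_k'$ times the relative SINR gain of user $k$ when $p_k/d_k$ is replaced by $p_k'/d_k'$. We look for a strategy that no competitor can beat in this comparison.

\begin{definition}\label{def:eq}
Let $\eta=\eps/(54S)$. The \emph{equilibrium subproblem} $(\cA,\vect{w})$ asks for $x\in\cX_\cA$ such that
\begin{equation}\label{eq:gap}
\Psi_{\vect{w}}(x;\vect{p}',\vect{d}')\leq\eta\quad\forall(\vect{v}',\vect{p}',\vect{d}')\in\cX_\cA .
\end{equation}
The answer ``skip'' is allowed if no point of $\cX_\cA$ has $p_k>\eps d_k$ for all $k\in\cA$.
\end{definition}

\subsection{Convexity of the Subproblems}

\begin{lemma}\label{lem:sdp}
If $\cX_\cA\neq\emptyset$, then \eqref{eq:gap} has a solution, even with $\eta$ replaced by $0$. A correct answer to the subproblem is obtained from one semi-definite feasibility problem, whose size is polynomial in $N,K,L$.
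\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:upper}.
\end{IEEEproof}

The SDP consists essentially of the feasibility constraints of \cite[Theorem 1]{BZBO} together with their conic dual.

\subsection{Selection of Weights}

Put $\beta=(288KS^2)^{-1/6}$, $a_0=1$, and
\begin{equation}\label{eq:grid}
a_{i+1}=a_i-\tfrac{\sqrt\eps}{6}\max(a_i,\beta),\qquad \mathcal{W}=\{a_i^6:\ a_i>0\}.
\end{equation}
At most $1+\ln(288KS^2)/\sqrt\eps$ of the $a_i$ lie in $[\beta,1]$, and at most $1+6/\sqrt\eps$ lie in $(0,\beta)$. Therefore
\begin{equation}\label{eq:W}
|\mathcal{W}|+1\leq\frac{14+\ln(KS^2)}{\sqrt\eps}.
\end{equation}
The \emph{table} contains one answer for each subproblem $(\cA,\vect{w})$ with $\vect{w}\in\mathcal{W}^\cA$ and $\max_kw_k=1$. Some user has weight one, and each other user is either inactive or has a weight in $\mathcal{W}$. So the table has at most $K(|\mathcal{W}|+1)^{K-1}$ entries.

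Now fix target SINRs $\gamma_k\in(\eps,S]$, $k\in\cA$. By Lemma~\ref{lem:lift}, a point of $\cX_\cA$ with $\vect{p}=\bs\gamma\circ\vect{d}$ has $\vect{d}$ in the box
\begin{equation}
\mathcal{B}=\big\{\vect{b}\in\mathbb{R}^\cA:\ 1/(3\sqrt S)\leq b_k\leq2\sqrt S/\gamma_k\big\}.
\end{equation}
For $\vect{b}\in\mathcal{B}$, define the \emph{shortfall} of user $k$ as
\begin{equation}\label{eq:short}
s_k(x)=\frac{b_k}{\gamma_k}\Big(\big(\gamma_k-\eps(1+\gamma_k)\big)d_k-p_k\Big).
\end{equation}
It is linear in $x$, and $s_k(x)\leq0$ holds exactly when $d_k/(p_k+d_k)\leq1/((1-\eps)(1+\gamma_k))$. The following rounding inequality is the key to the paper.

\begin{lemma}\label{lem:round}
Let $\vect{b}\in\mathcal{B}$ and $\bs\omega\in[0,1]^\cA$ with $\max_k\omega_k=1$. Let $w_k$ be the smallest element of $\mathcal{W}$ with $w_k\geq\omega_k$. Then, for all $x\in\cX_\cA$,
\begin{equation}\label{eq:round}
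\bs\omega^T\vect{s}(x)\leq\Psi_{\vect{w}}(x;\bs\gamma\circ\vect{b},\vect{b})-3\eta .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $k$ and drop the index. Put $\xi=1-\omega/w\in[0,1]$ and $u=p/(\gamma d)>0$. If $w=a_i^6$, then $\omega^{1/6}\geq a_{i+1}$, so $\xi\leq6(a_i-a_{i+1})/a_i=\sqrt\eps\max(1,\beta/a_i)$. Hence
\begin{equation}\label{eq:xi}
\xi>\sqrt\eps\quad\Longrightarrow\quad w\xi^6\leq\eps^3\beta^6 .
\end{equation}
The contribution of this user to $\bs\omega^T\vect{s}-\Psi_{\vect{w}}$ is
\begin{equation}
\Delta=wbd\,\big[j(u)-(1-\xi)\,\eps\,(1+1/\gamma)\big],
\end{equation}
where $j(u)=(1-u)(1-\xi-1/u)$. We bound $j$ in two ways. First,
\[
j(u)=2-\xi-\tfrac1u-(1-\xi)u\leq\big(1-\sqrt{1-\xi}\big)^2,
\]
which is at most $(1-\xi)\xi^2$ when $\xi\leq1/2$. Second,
\[
j(u)/u=(1/u-1)(1-\xi-1/u)\leq\xi^2/4 .
\]

Suppose that $\Delta>0$. By the first bound, either $\xi>1/2$ or $\xi^2>\eps(1+1/\gamma)$. Since $\gamma>\eps$ and $\eps\leq1/4$, both cases imply $\xi>\sqrt\eps$ and $1/\gamma\leq4\xi^2/\eps$. Moreover, $bdu=(\gamma b)p/\gamma^2\leq4S/\gamma^2$. The second bound and \eqref{eq:xi} now give
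\[
\Delta\leq\frac{Sw\xi^2}{\gamma^2}\leq\frac{16Sw\xi^6}{\eps^2}\leq16S\eps\beta^6=\frac{\eps}{18KS}.
\]
Thus every user contributes at most $\eps/(18KS)$. A user with $\omega=1$ has $w=1$, $\xi=0$, and $j\leq0$, and so contributes at most $-\eps bd\leq-\eps/(9S)$. The total is at most $-\eps/(18S)=-3\eta$.
\end{IEEEproof}

\section{Robust Monotonic Optimization}\label{sec:alg}

Suppose that $\bs\gamma$ is attained by a point of $\cX_\cA$, and let $\vect{b}$ be the vector $\vect{d}$ of that point. By \eqref{eq:gap} and \eqref{eq:round}, every weighting of the users has a table entry with negative weighted shortfall. By the minimax theorem, a single convex combination of entries then has no positive shortfall. Hence, the table describes the entire region. It remains to find such combinations quickly.

\subsection{Testing a Target}

\begin{lemma}\label{lem:test}
Given the table and $\vect{m}\in[1/(1+S),1]^K$, one can either establish that $\vect{m}$ is not achievable, or find a convex combination of table entries that achieves
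\[
\vect{m}^+=\min\big(\vect{m}/(1-\eps),\vect{1}\big).
\]
For fixed $K$, the number of operations is polynomial in $\ln(S/\eps)$ and does not depend on $N$ or $L$.
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:upper}.
\end{IEEEproof}

We say that the test \emph{fails} in the first case and \emph{succeeds} in the second. It reads only the vectors $\vect{p},\vect{d}$ in the table and returns the coefficients of the combination.

\subsection{Final Algorithm}

Let $\mathcal{G}$ be the set of powers $(1-\eps)^i$ that lie in $[1/(1+S),1]$. It has at most $J=1+\ln(1+S)/\eps$ elements. The algorithm is stated in Table~\ref{tab:alg}.

\begin{table}[ht]
\caption{Algorithm 1: Equilibrium Table Search}\label{tab:alg}
\hrule\medskip
\begin{enumerate}
\item Compute the table of Section~\ref{sec:eq}, and set $\mathcal{M}=\emptyset$.
\item For each $(m_1,\ldots,m_{K-1})\in\mathcal{G}^{K-1}$, apply Lemma~\ref{lem:test} with $m_K=1$. If the test succeeds, use bisection to find $m_K\in\mathcal{G}$ at which it succeeds, and such that either $m_K=\min\mathcal{G}$ or it fails at $(1-\eps)m_K$. Add the resulting $\vect{m}^+$ to $\mathcal{M}$.
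\item Return $f_{\min}=\max_{\vect{m}\in\mathcal{M}}F(\vect{m})$, a strategy that achieves it, and $f_{\max}=\max_{\vect{m}\in\mathcal{M}}F((1-\eps)^2\vect{m})$.
\end{enumerate}
\medskip\hrule
\end{table}

\begin{theorem}\label{thm:main}
Algorithm 1 solves at most
\begin{equation}\label{eq:main}
K\left(\frac{14+\ln(KS^2)}{\sqrt\eps}\right)^{K-1}
\end{equation}
SDPs, which depend neither on $F$ nor on each other's solutions. Every vector in $\mathcal{M}$ is achievable, and every achievable $\vect{m}^*$ satisfies $(1-\eps)^2\vect{m}\leq\vect{m}^*$ for some $\vect{m}\in\mathcal{M}$. Consequently,
\[
f_{\min}\leq f_{\mathrm{opt}}\leq f_{\max}
\]
for every non-increasing $F$. If $F$ is $C_F$-Lipschitz in the rates with respect to the maximum norm, then $f_{\max}-f_{\min}\leq3C_F\eps$.

For fixed $K$, the remaining work consists of at most $2J^{K-1}$ evaluations of $F$, $J^{K-1}(\ln(S/\eps))^{O(1)}$ operations, and forming the final beamformers.
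\end{theorem}
\begin{IEEEproof}
The bound \eqref{eq:main} follows from Lemma~\ref{lem:sdp} and \eqref{eq:W}. The vectors in $\mathcal{M}$ are achievable by Lemma~\ref{lem:test}.

Let $\vect{m}^*$ be achievable, and round each coordinate up to $\mathcal{G}$. By Lemma~\ref{lem:lift}(iii), the result $\vect{m}'$ satisfies $\vect{m}^*\leq\vect{m}'\leq\vect{m}^*/(1-\eps)$. When Step 2 treats $(m_1',\ldots,m_{K-1}')$, the test cannot fail at any $m_K\geq m_K'$, since these vectors are achievable. The bisection therefore ends at some $m_K\leq m_K'$. The stored vector is then at most $\vect{m}'/(1-\eps)\leq\vect{m}^*/(1-\eps)^2$.

The enclosure of $f_{\mathrm{opt}}$ follows by monotonicity, and its length is bounded using $-2\ln(1-\eps)\leq3\eps$. Finally, Step 2 makes $O(J^{K-1}\ln(2J))$ tests and $|\mathcal{M}|\leq J^{K-1}$.
\end{IEEEproof}

\begin{remark}
The Lipschitz condition is needed only on the box $[(1-\eps)^2/(1+S),1]^K$, and only for the length of the interval. If $F$ is merely continuous, as for the geometric mean of the rates, the length still tends to zero by uniform continuity. Ellipsoidal uncertainty is needed only to obtain SDPs. For arbitrary compact sets $\mathcal{U}_k\ni\widehat{\vect{h}}_k$, the theorem holds with convex programs in their place.
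\end{remark}

\section{Lower Bounds on the Number of Subproblems}\label{sec:lower}

Consider a method that knows the channels, $S$, and $F$, but learns about $\cV$ only by calling a solver. The solver may return any correct answer.

\begin{definition}
A call is \emph{convex} if, for each $\cV$, there are a correct answer and a convex set $\mathcal{Z}$ disjoint from $\cV$ such that the answer remains correct for every $\cV'\supseteq\cV$ disjoint from $\mathcal{Z}$.
\end{definition}

Minimizing any convex function over $\cV$ is a convex call, also with auxiliary variables and convex side constraints. Here $\mathcal{Z}$ is the set of beamformers that admit a strictly better value. The feasibility tests of \cite{BZBO} are convex calls, and so is the subproblem in Definition~\ref{def:eq}. For the latter, $\mathcal{Z}$ is the set of all $\vect{v}'$ that admit $\vect{p}',\vect{d}'$ satisfying \eqref{eq:lift} and violating \eqref{eq:gap}. For the answer ``skip'', the last condition is replaced by $\vect{p}'>\eps\vect{d}'$.

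\begin{theorem}\label{thm:lower}
For each $K\geq2$ there is $c_K>0$ with the following property. Any deterministic method that uses convex calls, and always encloses $f_{\mathrm{opt}}$ in an interval of length $\eps$, makes at least $c_K\eps^{-(K-1)/2}$ calls on some instance. This holds for fixed and perfectly known channels, $S=3$, and a fixed Lipschitz objective.
\end{theorem}
\begin{IEEEproof}
Take $K$ single-antenna links with unit gains and no interference. The best SINR vector for $\vect{v}$ is then the vector $\bs\gamma$ of transmit powers. Let the objective be $\|\bs\gamma\|$. Choose a finite set $\mathcal{N}$ of non-negative unit vectors such that every non-negative unit vector is within $\sqrt\eps$ of $\mathcal{N}$. For each non-negative unit vector $\vect{u}$, define
\begin{align*}
\Gamma&=\{\bs\gamma\geq\vect{0}:\bs\nu^T\bs\gamma\leq1\ \forall\bs\nu\in\mathcal{N}\},\\
\Gamma_{\vect{u}}&=\{\bs\gamma\geq\vect{0}:\bs\nu^T\bs\gamma\leq\max(1,(1+3\eps)\bs\nu^T\vect{u})\ \forall\bs\nu\in\mathcal{N}\}.
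\end{align*}
These are quadratic power constraints, and they define sets $\cV\subseteq\cV_{\vect{u}}$. The optimum over $\Gamma$ is at most $1/(1-\eps/2)\leq1+\eps$. The optimum over $\Gamma_{\vect{u}}$ lies in $[1+3\eps,1+5\eps]$, because $(1+3\eps)\vect{u}\in\Gamma_{\vect{u}}\subseteq(1+3\eps)\Gamma$. Note that $(1+5\eps)^2-1\leq17\eps$.

If $\bs\gamma\in\Gamma_{\vect{u}}\setminus\Gamma$, then some $\bs\nu\in\mathcal{N}$ has $\bs\nu^T\bs\gamma>1$ and $(1+3\eps)\bs\nu^T\vect{u}>1$. Thus $\|\bs\gamma-\bs\nu\|^2<17\eps$ and $\|\bs\nu-\vect{u}\|^2<6\eps$, which gives $\|\bs\gamma-\vect{u}\|<7\sqrt\eps$.

Suppose that a convex set $\mathcal{Z}$ disjoint from $\cV$ contains points of both $\cV_{\vect{u}}$ and $\cV_{\vect{u}'}$, with power vectors $\bs\gamma$ and $\bs\gamma'$. Their midpoint lies outside $\cV$, so its power vector has norm greater than one. Powers are convex in $\vect{v}$, hence $\|\bs\gamma+\bs\gamma'\|>2$. The parallelogram law gives $\|\bs\gamma-\bs\gamma'\|^2<68\eps$, and therefore $\|\vect{u}-\vect{u}'\|<23\sqrt\eps$.

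Choose at least $c_K\eps^{-(K-1)/2}$ vectors $\vect{u}$ with pairwise distances at least $23\sqrt\eps$, and run the method on $\cV$. The set $\mathcal{Z}$ of each call meets at most one of the sets $\cV_{\vect{u}}$. If there are fewer calls than vectors, then all answers are also correct for some $\cV_{\vect{u}}$. One interval of length $\eps$ cannot contain both optima.
\end{IEEEproof}

Thus, for fixed $K$, $S$, and $C_F$, the optimal number of convex subproblems is $\Theta(\eps^{-(K-1)/2})$.

\begin{remark}\label{rem:tests}
The BRB and polyblock algorithms use only yes/no feasibility tests and the fact that the region is normal, i.e., closed downwards. Such methods cannot reach the order in \eqref{eq:main}. Take the links above with a total power constraint, so that the SINR region is $\{\bs\gamma\geq\vect{0}:\vect{1}^T\bs\gamma\leq1\}$, and maximize $\vect{1}^T\bs\gamma$. Every $\bs\gamma\in[0,1]^K$ with $\vect{1}^T\bs\gamma=1+2\eps$ must dominate a rejected test point. Otherwise, adding the box $[\vect{0},\bs\gamma]$ gives a normal set that is consistent with all answers. One rejected point accounts for a $(K-1)$-dimensional volume of $O(\eps^{K-1})$, so $\Omega(\eps^{-(K-1)})$ tests are needed.
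\end{remark}

\begin{remark}
The number of evaluations of $F$ in Theorem~\ref{thm:main} also has the optimal order when $F$ is a black box. On the same region, adding $\frac12\max(0,3\eps-\|\bs\gamma-\vect{u}\|_\infty)$ to the objective, where $\vect{u}\geq\vect{0}$ and $\vect{1}^T\vect{u}=1$, keeps it increasing and Lipschitz. The optimum rises by $3\eps/2$, and there are $\Omega(\eps^{-(K-1)})$ such perturbations with disjoint supports.
\end{remark}

\section{Running Time of Sum Rate Maximization}\label{sec:time}

Theorem~\ref{thm:lower} does not apply to algorithms that inspect the matrices $\vect{Q}_l$. We now show that the same exponent governs unrestricted algorithms for the sum rate. The \emph{strong exponential time hypothesis} (SETH) \cite{IP} asserts that no constant $c<1$ allows $q$-SAT on $n$ variables to be solved in time $O(2^{cn})$ for every clause width $q$.

\begin{theorem}\label{thm:time}
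Fix $K\geq2$, and let the data be rational with total bit length $I$.

(a) For weights in $[0,1]$, a strategy whose robust weighted sum rate is within $\eps$ of the optimum can be found in time $\eps^{-(K-1)/2}\,\mathrm{poly}(I,\ln(1/\eps))$.

(b) Computing the optimal unweighted sum rate within $\eps$ is NP-hard when $\eps$ is given in binary. Under SETH, it cannot be done in time $\eps^{-(K-1)/2+\tau}\,\mathrm{poly}(I,\ln(1/\eps))$ for any $\tau>0$. Both statements hold for interference channels with perfect channel knowledge in which only one transmitter causes interference.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:time}.
\end{IEEEproof}

Part (a) combines familiar ideas: a tangent bound on the logarithm as in \cite{WMMSE}, a grid over the few non-convex directions as in \cite{Vavasis}, and homogenization. It shows that (b) is tight. The earlier hardness results \cite{Luo,Liu} let the number of users or subcarriers grow, whereas (b) holds for two users on one carrier. Our reduction borrows from \cite{Matsui} the idea of encoding many bits in one real variable and using curvature to force integrality. We combine it with the Sherali--Adams relaxation \cite{SA}, so that almost nothing is lost in the exponent.

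\section{Conclusions}

The finite termination result of \cite{BZBO} has been sharpened to an optimal rate. A table of $O(\eps^{-(K-1)/2})$ equilibrium strategies approximates the entire robust performance region and serves all monotonic objectives. This is the square root of the number of tests that methods based only on monotonicity require in the worst case, and it cannot be reduced by using other convex subproblems.

The results concern the worst case for fixed $K$. We do not claim that the dependence of \eqref{eq:main} on $K$ and $S$ is optimal, and we have not compared the algorithms numerically. The instances in Theorems~\ref{thm:lower} and~\ref{thm:time}(b) have many power constraints, so they do not exclude faster algorithms when $L$ is fixed.

\appendices

\section{Proofs for the Equilibrium Table}\label{app:upper}

\subsubsection*{\textbf{Proof of Lemma~\ref{lem:sdp}}}
On the compact convex set $\cX_\cA$, the function $\Psi_{\vect{w}}(x;x')$ is continuous, convex in $x$, linear in $x'$, and zero for $x=x'$. The minimax theorem \cite{Sion} gives
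\[
\min_x\max_{x'}\Psi_{\vect{w}}=\max_{x'}\min_x\Psi_{\vect{w}}\leq0 .
\]

Next, we use the robust reformulation in \cite[Theorem 1 and its proof]{BZBO}, which rests on \cite[Proposition 2]{EM}. With $\vect{c}=\vect{V}^H\widehat{\vect{h}}_k-t\vect{e}_k$, it states that $\varphi_k(\vect{v},t)\leq u$ if and only if some $\lambda\geq0$ satisfies
\begin{equation}\label{eq:lmi}
\begin{bmatrix}
u-\lambda&\vect{c}^H&1&\vect{0}\\
\vect{c}&u\vect{I}&\vect{0}&-\vect{V}^H\vect{B}_k\\
1&\vect{0}&u&\vect{0}\\
\vect{0}&-\vect{B}_k^H\vect{V}&\vect{0}&\lambda\vect{I}
\end{bmatrix}\succeq\vect{0}.
\end{equation}
Combine \eqref{eq:lmi} for $t=p_k+d_k$ with $u^2\leq d_k(p_k+d_k)$, $p_k\geq\eps d_k$, and the power constraints. This represents $\cX_\cA$ as a projection of a set $\{\vect{y}:\vect{F}_0+\sum_iy_i\vect{F}_i\succeq\vect{0}\}$.

Suppose that some point of $\cX_\cA$ has $\vect{p}>\eps\vect{d}$. Then this representation is strictly feasible. Indeed, move a small amount from each $p_k$ to $d_k$, which makes $u^2\leq d_k(p_k+d_k)$ strict. Replace $(u,\lambda)$ by $(u+2\kappa,\lambda+\kappa)$ for a small $\kappa>0$, which makes \eqref{eq:lmi} strict. Then shrink $\vect{v}$ slightly.

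Introduce variables $\zeta_k$, and write $\sum_kw_k(\zeta_kp_k'-d_kd_k')=\sum_ic_iy_i'$. The coefficients $c_i$ are linear in $(\bs\zeta,\vect{d})$. Consider the semi-definite feasibility problem
\begin{equation}\label{eq:sdp}
\begin{gathered}
x\in\cX_\cA,\quad \zeta_k\geq d_k^2/p_k\ \ \forall k\in\cA,\quad\vect{Z}\succeq\vect{0},\\
\tr(\vect{F}_i\vect{Z})=-c_i\ \ \forall i\geq1,\quad\tr(\vect{F}_0\vect{Z})\leq\eta .
\end{gathered}
\end{equation}
By weak duality and $\vect{p}'\geq\vect{0}$, every solution satisfies \eqref{eq:gap}. Under strict feasibility, conic strong duality \cite{BTN} shows that the minimax point, with $\zeta_k=d_k^2/p_k$, extends to a solution of \eqref{eq:sdp}. If \eqref{eq:sdp} is infeasible, then ``skip'' is therefore correct.

\subsubsection*{\textbf{Proof of Lemma~\ref{lem:test}}}
Put $\cA=\{k:m_k<1-\eps\}$ and $\gamma_k=1/m_k-1$. If $\cA$ is empty, then $\vect{m}^+=\vect{1}$ and we set all $r_k=0$. If a subproblem with this $\cA$ was skipped, then $\vect{m}$ is not achievable, by Lemma~\ref{lem:lift}(iii).

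Otherwise, we use the ellipsoid method \cite{GLS} in the following form. Let a known polytope lie in a ball of radius $R$ in $\mathbb{R}^n$, and suppose that each queried point of the polytope is answered by a half-space that excludes it. After $O(n^2\ln(R/\rho))$ steps, the part of the polytope that lies in all these half-spaces contains no ball of radius $\rho$.

We apply this to $\mathcal{B}$ and to
\[
\Omega=\{\bs\omega\in[0,1]^\cA:\ \vect{1}^T\bs\omega\geq1/2\}.
\]
Let ``poly'' denote a polynomial in $KS/\eps$. Both polytopes have diameter at most poly and contain a ball of radius $1/\mathrm{poly}$. By convexity, so does their intersection with any ball of radius $1/\mathrm{poly}$ centered in them, for a larger polynomial. By Lemma~\ref{lem:lift}(i), all half-spaces below have coefficients bounded by poly. Hence, after polynomially many steps in $K$ and $\ln(S/\eps)$, no point of the polytope satisfies all the half-spaces with slack at least $\eta/(2K)$.

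\emph{Inner search.} Fix $\vect{b}\in\mathcal{B}$ and run the method on $\Omega$. At a query $\bs\omega$, round $\bs\omega/\max_k\omega_k$ up to $\vect{w}\in\mathcal{W}^\cA$, and retrieve the entry $x$ for $(\cA,\vect{w})$. If $\Psi_{\vect{w}}(x;\bs\gamma\circ\vect{b},\vect{b})>2\eta$, stop and \emph{reject} $\vect{b}$. Otherwise, Lemma~\ref{lem:round} gives $\bs\omega^T\vect{s}(x)\leq-\eta\max_k\omega_k\leq-\eta/(2K)$. We answer with the half-space
\[
\{\bs\omega':\ \bs\omega'^T\vect{s}(x)>-\eta/(2K)\}.
\]
If the search ends without rejection, then no probability vector $\bs\omega$ has $\bs\omega^T\vect{s}(x)\geq0$ for all retrieved $x$. By linear programming duality, a convex combination $\bar x$ of the retrieved entries has $\vect{s}(\bar x)\leq\vect{0}$. It lies in $\cX_\cA$ and achieves $\vect{m}^+$ by Lemma~\ref{lem:lift}(ii). The linear program has at most $K+1$ constraints besides non-negativity, so for fixed $K$ it can be solved by trying all bases.

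\emph{Outer search.} Run the method on $\mathcal{B}$, calling the inner search at each query. When $\vect{b}$ is rejected by $(\vect{w},x)$, answer with the half-space
\[
\{\vect{b}':\ \Psi_{\vect{w}}(x;\bs\gamma\circ\vect{b}',\vect{b}')\leq2\eta\}.
\]
If $\vect{m}$ is achievable, then Lemma~\ref{lem:lift}(iii) gives a point of $\cX_\cA$ with $\vect{p}^*=\bs\gamma\circ\vect{d}^*$ and $\vect{d}^*\in\mathcal{B}$. By \eqref{eq:gap}, $\vect{d}^*$ satisfies every such half-space with slack at least $\eta$. So if all queries are rejected, then $\vect{m}$ is not achievable.

\section{Proof of Theorem~\ref{thm:time}}\label{app:time}

\subsubsection*{\textbf{Part (a)}}
Let $\mu_k\in[0,1]$ be the weights. Let $\varphi_k(\vect{v},t,\alpha)$ be \eqref{eq:phi} with the entry $1$ replaced by $\alpha$. This function is convex and positively homogeneous. If $\vect{v}\in\alpha\cV$ and $\alpha,t_k>0$, then the strategy $\vect{v}/\alpha$ with $r_k=\alpha/t_k$ has $\ln(1/\mathrm{MSE}_k)=2\ln(t_k/\varphi_k)$.

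Fix a rational $T\geq2\sqrt S(1+1/\eps)$ of polynomial bit length, and a power of two $h\in(\sqrt\eps/2,\sqrt\eps]$. Let $\mathcal{C}$ be the set of numbers $2^i(1+jh)$ in $[1/(2T),T]$, with integers $i$ and $0\leq j<1/h$. For each $\cA$, and each $\vect{c}\in\mathcal{C}^\cA$ whose first entry is $1$, maximize the concave function
\begin{equation}\label{eq:sur}
\sum_{k\in\cA}2\mu_k\Big(\ln\frac{t_k}{c_k}+1-\frac{\varphi_k(\vect{v},t_k,\alpha)}{c_k}\Big)
\end{equation}
over $\alpha\in[1/T,1]$, $\vect{v}\in\alpha\cV$, and $t_k\in[1/T,T]$. Keep the best result, including the trivial strategy of value zero. There are $O((\eps^{-1/2}\ln T)^{K-1})$ programs. Since $\ln y\leq y-1$, the value \eqref{eq:sur} never exceeds the weighted sum rate of the corresponding strategy.

Conversely, take any strategy, and let $\cA$ contain the users with $\mathrm{MSE}_k<1-\eps$. Each other user has rate at most $2\eps$. For $k\in\cA$, Lemma~\ref{lem:lift} gives $1\leq\varphi_k\leq t_k\leq T$, where $t_k=1/r_k$. Scale $(\vect{v},\vect{t},1)$ so that $\varphi_k=1$ for the first user in $\cA$. The scaled point is feasible, and some admissible $\vect{c}$ has $1\leq\varphi_k/c_k\leq1+h$ for all $k\in\cA$. For this $\vect{c}$, \eqref{eq:sur} loses at most $h^2\leq\eps$ per user.

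Each program has a convex feasible set with an exact membership test and explicit inner and outer balls of polynomial bit length. The objective has a Lipschitz constant of polynomial bit length. It can be evaluated to any precision in polynomial time, since $\varphi_k$ is the value of the two-variable problem in \eqref{eq:lmi}. The ellipsoid method \cite[Ch.~4]{GLS} thus finds a feasible point within $\eps$ of the maximum in polynomial time. The total error is $O(K\eps)$, and rescaling $\eps$ proves (a).

\subsubsection*{\textbf{Part (b)}}
\emph{Step 1: The network.} Transmitter $k\geq2$ has one antenna, unit power, and amplitude gain $1/(3K)$ to user $k$, and it reaches no other user. Transmitter 1 serves user 1. Let its signal arrive with amplitude $a$ at user 1 and $z_k$ at user $k$. With $\vartheta=1/(9K^2)$, the best sum rate for these amplitudes is
\[
\Phi(a,\vect{z})=\ln(1+|a|^2)+\sum_{k=2}^K\ln\Big(1+\frac{\vartheta}{1+|z_k|^2}\Big).
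\]
Consider real arguments, and put $\vect{y}_0=(1/2,\vect{1})$ and $\Phi_0=\Phi(\vect{y}_0)$. For $\alpha\in[0,1]$, the derivative of $\Phi(\alpha\vect{y}_0)$ with respect to $\alpha^2$ is at least $1/5-(K-1)\vartheta>1/6$. Hence
\begin{equation}\label{eq:ray}
\Phi((1-\rho)\vect{y}_0)\leq\Phi_0-\rho/6,\qquad0\leq\rho\leq1 .
\end{equation}

At $\vect{y}_0$ we have $\partial\Phi/\partial a=4/5$. The Hessian is diagonal, with positive entries $24/25$ and $2\vartheta/(2+\vartheta)^2$. Near $\vect{y}_0$, the level set $\Phi=\Phi_0$ is the graph of
\[
G(\vect{z})=\Big(e^{\Phi_0}\prod_{k\geq2}\frac{1+z_k^2}{1+\vartheta+z_k^2}-1\Big)^{1/2}.
\]
Since $e^{\Phi_0}$ is rational and $G(\vect{1})=1/2$, the Taylor coefficients of $G$ at $\vect{1}$ are rational. Differentiating $\Phi(G(\vect{z}),\vect{z})=\Phi_0$ twice shows that $\nabla^2G(\vect{1})\prec\vect{0}$. Choose a rational $\theta>0$, a number $C$, and a positive integer $c$, all depending only on $K$, such that
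\begin{equation}\label{eq:const}
-C\vect{I}\prec\nabla^2G(\vect{1})\prec-8\theta\vect{I},\qquad4C\sqrt K\,2^{-c}\leq\theta .
\end{equation}

\emph{Step 2: The encoding.} Fix integers $\ell\geq1$ and $q\geq3$. Take a $q$-SAT formula with distinct clauses, padded to $n=(K-1)\ell B$ variables. Below, $O(\cdot)$ may depend on $K,\ell,q$, and $B$ is assumed to be large. Split the variables into $B$ blocks, and read block $i$ as a vector $\bs\xi_i\in\{0,\ldots,2^\ell-1\}^{K-1}$. Put
\[
\delta=2^{-B},\quad\sigma_i=\delta\,2^{-(\ell+c)i},\quad D=2(\ell+c+1),
\]
so that $\sigma_B^2=\delta^D$. Let $P$ be the Taylor polynomial of $G$ at $\vect{1}$ of degree $D$, and let $\mathrm{viol}$ be the number of violated clauses. Define the following functions on $\{0,1\}^n$:
\[
\vect{z}=\vect{1}+\sum_{i=1}^B\sigma_i\bs\xi_i,\quad a=P(\vect{z})-\theta\delta^D\,\mathrm{viol},\quad\vect{y}=(a,\vect{z}).
\]

Put $R=\max(D,q)(K-1)\ell$, so that any $\max(D,q)$ blocks contain at most $R$ variables. Give transmitter 1 one antenna for each multilinear monomial of degree at most $R$. Its beamformer is then a linear functional $\Lambda$ on the multilinear polynomials of degree at most $R$. Its channels are the coefficient vectors of $a$ and $z_k$, so the received amplitudes are $\Lambda(\vect{y})$. Its power constraints are
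\begin{equation}\label{eq:pow}
|\Lambda(1)|^2\leq1,\qquad|\Lambda(1-\chi)|^2\leq1,
\end{equation}
where $\chi$ ranges over the indicators of assignments to at most $R$ variables. The polynomials in \eqref{eq:pow} span the space, so $\sum_l\vect{Q}_l\succ\vect{0}$. The instance is constructed in time $n^{O(1)}$.

If the formula is satisfiable, let $\Lambda$ be evaluation at a satisfying assignment. This obeys \eqref{eq:pow}. Since $|P-G|=O(\delta^{D+1})$ within distance $O(\delta)$ of $\vect{1}$, we get
\begin{equation}\label{eq:yes}
f_{\mathrm{opt}}\geq\Phi_0-O(\delta^{D+1}).
\end{equation}
In Steps 3 and 4, the formula is unsatisfiable and $\Lambda$ is any solution of \eqref{eq:pow}.

\emph{Step 3: Reduction to local distributions.} Rotate the phase so that $\Lambda(a)$ is real, and replace $\Lambda$ by its real part. This preserves \eqref{eq:pow} and does not decrease $\Phi$. After a change of sign, $\Lambda(1)=1-\rho$ with $\rho\in[0,1]$, and \eqref{eq:pow} gives $\Lambda(\chi)\geq-\rho$. Let $\U$ be expectation under the uniform distribution, and set
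\[
\E=\frac{\Lambda+\rho2^R\,\U}{1-\rho+\rho2^R}.
\]
Then $\E(1)=1$ and $\E(\chi)\geq0$ for all $\chi$. Thus, on functions of any fixed set of at most $R$ variables, $\E$ is expectation under a probability distribution. Moreover,
\begin{equation}\label{eq:path}
\Lambda(\vect{y})=(1-\rho)\E\vect{y}+\rho2^R(\E\vect{y}-\U\vect{y}).
\end{equation}

The function $\vect{y}-\vect{y}_0$ is a sum of functions of at most $R$ variables each, whose supremum norms add up to $O(\delta)$. Hence both $\E\vect{y}$ and $\U\vect{y}$ equal $\vect{y}_0+O(\delta)$. Regard the right-hand side of \eqref{eq:path} as a path in $\rho$, with $\E$ fixed. The derivative of $\Phi$ along this path is within $O(\delta)$ of its derivative along $(1-\rho)\vect{y}_0$. By \eqref{eq:ray},
\begin{equation}\label{eq:toE}
\Phi(\Lambda(\vect{y}))\leq\Phi(\E\vect{y})-\rho/6+O(\delta\rho)\leq\Phi(\E\vect{y}).
\end{equation}

\emph{Step 4: The gap.} Put $\bar{\vect{z}}=\E\vect{z}$, $Y_i=\sigma_i(\bs\xi_i-\E\bs\xi_i)$, $\varrho_i=\E\|Y_i\|^2$, and $\varrho=\sum_i\varrho_i$. Let $Y_i'$ be an independent copy of $Y_i$. The distance $\|Y_i-Y_i'\|$ is either zero or at least $\sigma_i$, and its mean square is $2\varrho_i$. Therefore
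\begin{equation}\label{eq:var}
\E\|Y_i\|\leq2\varrho_i/\sigma_i,\qquad\Pr\{Y_i\neq Y_i'\}\leq2\varrho_i/\sigma_i^2 .
\end{equation}
Also, $\sum_{j>i}\sup\|Y_j\|\leq\sqrt K\,2^{1-c}\sigma_i$ and $\sum_i\sup\|Y_i\|=O(\delta)$. It follows that
\begin{equation}\label{eq:cross}
\sum_{i<j}\E\big(\|Y_i\|\|Y_j\|\big)\leq4\sqrt K\,2^{-c}\varrho .
\end{equation}

Expand $P(\bar{\vect{z}}+\sum_iY_i)$ around $\bar{\vect{z}}$ into multilinear terms in the $Y_i$. Each term involves at most $D$ blocks, so $\E$ acts on it as a true expectation. The linear terms vanish. Since $\nabla^2P(\bar{\vect{z}})=\nabla^2G(\vect{1})+O(\delta)$, \eqref{eq:const} and \eqref{eq:cross} bound the quadratic terms by $-4\theta\varrho+\theta\varrho$. In a term of degree three or more, keep two factors and bound the others by their suprema. By \eqref{eq:cross}, these terms add up to $O(\delta\varrho)$. Thus
\begin{equation}\label{eq:jensen}
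\E P(\vect{z})\leq P(\bar{\vect{z}})-2\theta\varrho .
\end{equation}

Now give each block its most probable value. Block $i$ differs from that value with probability at most $\Pr\{Y_i\neq Y_i'\}\leq2\varrho_i/\delta^D$. The resulting assignment violates a clause, which meets at most $q$ blocks. A union bound in the distribution of those blocks gives $\E\,\mathrm{viol}\geq1-2\varrho/\delta^D$. Together with \eqref{eq:jensen},
\[
\E a\leq P(\bar{\vect{z}})-\theta\delta^D=G(\bar{\vect{z}})-\theta\delta^D+O(\delta^{D+1}).
\]
Since $\partial\Phi/\partial a\geq3/4$ near $\vect{y}_0$, \eqref{eq:toE} yields
\begin{equation}\label{eq:no}
f_{\mathrm{opt}}\leq\Phi_0-\theta\delta^D/2 .
\end{equation}

\emph{Step 5: Conclusion.} By \eqref{eq:yes} and \eqref{eq:no}, the accuracy $\eps=\theta\delta^D/8$ decides satisfiability. This $\eps$ has $O(n)$ bits, so $\ell=1$ and $q=3$ prove NP-hardness. For the second claim, we may assume that $\tau<(K-1)/2$. Then $\eps^{-(K-1)/2+\tau}=O(2^{\kappa n})$ with
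\[
\kappa=\Big(1+\frac{c+1}{\ell}\Big)\Big(1-\frac{2\tau}{K-1}\Big).
\]
Since $c$ depends only on $K$, we can choose $\ell$ independently of $q$ so that $\kappa<1$. The assumed algorithm would then solve $q$-SAT in time $2^{\kappa n}n^{O(1)}$ for every $q$, which contradicts SETH.

\end{document}
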